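# The Lefschetz coincidence theorem for maps into ANRs, and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saveliev's Lefschetz-type theorem gives a sufficient condition for two maps into an oriented manifold to have a coincidence. We replace the manifold by an arbitrary compact ANR and make the condition necessary and sufficient. Under a sharp dimension hypothesis, g is homotopic to a map having no coincidence with f if and only if the twisted Lefschetz numbers of g vanish for all transfers of f. The hypothesis compares the dimension of the domain with the local connectivity of the target, point by point. Applications include converse theorems for Vietoris maps, homology manifolds and orbit maps, and a finite criterion for simplicial maps.

## 1. Introduction

Let $f,g:X\to Y$ be maps. We say that $g$ *can be deformed off* $f$ if $g$ is homotopic to a map $g'$ with $g'(x)\neq f(x)$ for all $x$. As in fixed point theory, $f$ is not moved. For a graded endomorphism $h$, write $L(h)=\sum_q(-1)^q\operatorname{tr}h_q$.

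### Known results

Let $Y$ be a compact oriented $n$-manifold, with Poincaré–Lefschetz duality $PD$. A class $z\in H_n(X,f^{-1}\partial Y;\mathbb Q)$ defines the transfer
$$f^z_!(a)=f^*PD^{-1}(a)\frown z .$$
Saveliev [S1] proved that $L(g_*f_!^z)$ equals the coincidence index, so its nonvanishing forces a coincidence. This was extended to classes of other degrees [S2], to symmetric monoidal traces [P], and to several maps [SS].

For singular targets, *sufficient* conditions for a coincidence are known when a suitable transfer is given. Examples are the theorems for Vietoris maps [EM, G], O'Neill's theorem on induced homomorphisms of set-valued maps [O], and the Lefschetz–Verdier formula [KS, §9.6].

The strongest *converses* that I know are of two kinds.

* **The target is a manifold.** Fadell [F], following Fuller, proved the converse when $Y$ is a simply connected $n$-manifold, $X$ is dominated by a finite $n$-complex, and $H^n(X;\mathbb Z)$ is torsion free. Twisted obstruction theory handles arbitrary fundamental groups for $n\ge3$ [D, BG, MW]. For smooth manifolds, bordism invariants are complete when $\dim X\le 2n-3$ [K, KW].
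* **The map $f$ is the identity of a polyhedron.** This is the theorem of Wecken, Shi and Jiang [J]. If the polyhedron has no local cut point and is not a surface, the Nielsen number is a complete obstruction.

The obstruction theory for manifolds uses the fibration $Y\times Y\setminus\Delta\to Y$. For singular $Y$ this map is generally not a fibration, and even the connectivity of its fibres varies.

### Results

Throughout, $X$ is a nonempty compact metric space and $Y$ is a compact connected metric ANR.

In §2 we define an abelian group $\mathcal O(f)$, an *index* $I(f,g)\in\mathcal O(f)$, and the *transfers* of $f$. Roughly, a transfer $\tau$ is a chain map assigning to each singular simplex of $Y$ a Čech chain in its preimage. It has a Lefschetz number $L(g,\tau)$.

These notions have a *plain* version and a *twisted* version. The twisted one uses the universal covering of $Y$ and its pullback along $g$. The two agree when $Y$ is simply connected.

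**Theorem A.** *In either version, a transfer $\tau$ with coefficients in an abelian group $G$ determines a homomorphism $\chi_\tau:\mathcal O(f)\to G$, and*
$$\chi_\tau(I(f,g))=L(g,\tau).$$
*For divisible $G$, every homomorphism $\mathcal O(f)\to G$ comes from exactly one transfer. A plain rational transfer induces $\tau_*:H_*(Y;\mathbb Q)\to\check H_*(X;\mathbb Q)$, and $L(g,\tau)=L(g_*\tau_*)$. If $I(f,g)\ne0$, then $g$ cannot be deformed off $f$.*

Let $\tilde Y_y$ be the preimage of $Y\setminus\{y\}$ in the universal covering. Define the *depth* of $y$ by
$$d(y)=\begin{cases}-1&\text{if }\tilde Y_y\text{ is empty or disconnected},\\ 1&\text{if }\tilde Y_y\text{ is connected but not simply connected},\\ \inf\{q:H_q(Y,Y\setminus\{y\};\mathbb Z)\neq0\}&\text{if }\tilde Y_y\text{ is simply connected}.\end{cases}$$
In the last case $2\le d(y)\le\infty$. Our hypothesis is
$$\dim X<\infty\quad\text{and}\quad\dim\{x\in X:d(f(x))\le k\}\le k\ \text{ for all }k\ge-1.\tag{Dim}$$

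It holds if $Y$ is an $n$-manifold, $n\geq3$, and $\dim X\le n$. It also holds for every map with fibres of dimension at most $0$ into a polyhedron that has no local cut point and no maximal simplex of dimension less than $3$ (Lemma 5).

**Theorem B (main theorem).** *Assume (Dim). The following are equivalent.*

1. *$g$ can be deformed off $f$.*
2. *The twisted index $I(f,g)$ is zero.*
3. *$L(g,\tau)=0$ for every twisted transfer $\tau$ with coefficients in $\mathbb Q/\mathbb Z$.*

The inequality for $k=0$ in (Dim) is redundant. None of the others can be weakened, and $\mathbb Q/\mathbb Z$ cannot be replaced by $\mathbb Q$ (§7).

The next theorem computes the plain invariants in the two cases unified in [S1].

**Theorem C.** *Let $Y$ be an ENR.*

*(a) Suppose $Y$ is an oriented $n$-manifold, or a closed oriented homology $n$-manifold. Then $\mathcal O(f)\cong\check H^n(X,f^{-1}\partial Y;\mathbb Z)$. The transfer corresponding to $z\in\check H_n(X,f^{-1}\partial Y;\mathbb Q)$ induces $f_!^z$. Thus $\langle I(f,g),z\rangle=L(g_*f_!^z)$.*

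*(b) Suppose every fibre of $f$ has the integral Čech cohomology of a point. Then there is an isomorphism $\mathcal O(f)\cong\mathbb Z$ taking $I(f,g)$ to $L(g_*f_*^{-1})$.*

Saveliev allows any topological space as domain. However, a singular class $z$ is the image of a class on a finite polyhedral pair, and pulling $f,g$ back to that pair does not change $g_*f_!^z$. So Theorems A and C(a) recover his coincidence criterion in full. By his formula, $\langle I(f,g),z\rangle$ is his index.

For simplicial $f$, one triangulation suffices.

**Theorem D.** *Let $f:P\to K$ be a simplicial map of finite complexes, with $K$ connected. Let $g:|P|\to|K|$ be continuous, with chain approximation $g_\bullet:C(P)\to C(K)$. If $g$ can be deformed off $f$, then*
$$\sum_q(-1)^q\operatorname{tr}\big(g_\bullet\tau\mid C_q(K)\big)=0$$
*for every chain map $\tau:C(K)\to C(P;\mathbb Q/\mathbb Z)$ such that $\tau(\sigma)$ is supported in $f^{-1}(\sigma)$ for each closed simplex $\sigma$. The converse holds if $K$ is simply connected and (Dim) holds.*

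**Corollary E.** *Let $Y$ be simply connected.*

1. *(Converse of the Eilenberg–Montgomery theorem.) If $Y$ and $f$ are as in Theorem C(b) and (Dim) holds, then $g$ can be deformed off $f$ if and only if $L(g_*f_*^{-1})=0$.*
2. *(Fadell's theorem for homology manifolds.) Let $Y$ be a closed oriented ENR homology $n$-manifold with every $Y\setminus\{y\}$ simply connected. Suppose $\dim X\le n$ and $\check H^n(X;\mathbb Z)$ is torsion free. Then $g$ can be deformed off $f$ if and only if all the numbers $L(g_*f_!^z)$ vanish.*
3. *(Orbit maps.) Let a finite group $\Gamma$ act simplicially on a closed connected triangulated $n$-manifold $X$, $n\ge3$. Suppose each nonidentity element has fixed set of dimension at most $n-2$. Let $f:X\to Y=X/\Gamma$ be the orbit map and $t$ its classical transfer. Then $g$ can be deformed off $f$ if and only if $L(g_*t_*)=0$.*

Theorem A is a formal duality, and its existence statement is in the tradition of Vietoris, Begle and O'Neill. The new content, to my knowledge, is the converse for singular targets: Theorems B and D and Corollary E. We do not recover the higher-codimension results of [K, KW] or the low-dimensional cases of [J].

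The proof of Theorem B combines two classical techniques. One is the geometric realization of chain homotopies, due to J. H. C. Whitehead. The other is repeated refinement of covers, familiar from selection theory and from [L, §7.2.3].

## 2. The index and transfers

Let $p:\tilde Y\to Y$ be the identity in the plain version and the universal covering in the twisted version. Let $\pi$ be its deck group. Let $\tilde X\to X$ be the pullback along $g$, and $\tilde g:\tilde X\to\tilde Y$ the equivariant lift. We also write $f$ for the composite $\tilde X\to X\to Y$.

We write $S(-)$ for normalized integral singular chains, $C(-)$ for oriented simplicial chains, and $[c:s]$ for the coefficient of $s$ in a chain $c$.

### Covers

A *cover* is a family $\mathcal U=(U_v)_{v\in V}$ of nonempty relatively compact open sets covering $\tilde X$, such that:

* $V$ is a free $\pi$-set with finitely many orbits;
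* $U_{av}=aU_v$ for $a\in\pi$;
* $\overline{U_v}$ is disjoint from its nontrivial translates.

*Closed covers* are defined in the same way with compact sets. Covers are directed under equivariant refinement. Every sufficiently fine finite open or closed cover of $X$ lifts to a refinement of a given $\mathcal U$, with the same multiplicities: lift each member into some $U_v$ and translate.

The nerve $N$ of $\mathcal U$ is locally finite. The group $\pi$ acts freely on its simplices, with finitely many orbits. We order the orbits of $V$, which orders the vertices of each simplex. A map $\gamma:|N|\to\tilde Y$ then gives a chain map $\gamma_\#:C(N)\to S(\tilde Y)$. An equivariant partition of unity gives a canonical map $\kappa:\tilde X\to|N|$, unique up to equivariant linear homotopy.

For a simplex $s$ of $N$, put
$$U_s=\bigcap_{v\in s}U_v,\qquad W_s=p^{-1}\big(Y\setminus f(\overline{U_s})\big).$$
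The open sets $W_s$ increase with $s$.

### The index

The complex $\operatorname{Hom}_\pi(C(N),S(\tilde Y))$ has differential
$$\delta\phi=\partial\phi-(-1)^{|\phi|}\phi\partial .$$
Call $\phi$ *avoiding* if $\phi(s)\in S(W_s)$ for every $s$. The avoiding maps form a subcomplex. Let $Q_{\mathcal U}$ be the quotient. These definitions also apply to closed covers.

Precomposition with a refinement map $r:N'\to N$ preserves avoiding maps. Two refinement maps $r,r'$ are equivariantly chain homotopic by a homotopy carried by $s\mapsto r(s)\cup r'(s)$. Precomposition with this homotopy also preserves avoiding maps. We may therefore define
$$\mathcal O(f)=\varinjlim_{\mathcal U}H_0(Q_{\mathcal U}).$$

Embed $Y$ as a neighbourhood retract in Hilbert space. By retracting and lifting, we can form convex combinations of sufficiently close points of $\tilde Y$, continuously and equivariantly. In particular, close equivariant maps into $\tilde Y$ are equivariantly homotopic.

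For a fine cover, choose points $x_v\in U_v$ equivariantly and set
$$\gamma\Big(\sum t_vv\Big)=\sum t_v\,\tilde g(x_v).$$
Then $\gamma\kappa\simeq\tilde g$ equivariantly. Changing the points or refining the cover gives close maps. Changing the order gives a chain homotopic $\gamma_\#$. Hence
$$I(f,g)=[\gamma_\#]\in\mathcal O(f)$$
is well defined.

For fine covers, $\gamma(s)\subset W_s$ unless $U_s$ lies near the coincidence set. Thus the index is represented by cycles supported arbitrarily near that set, and it vanishes if there is no coincidence.

A homotopy of $g$ lifts to an equivariant homotopy of $\tilde g$ on the same $\tilde X$. Close equivariant maps have the same index. Consequently,
$$g\text{ can be deformed off }f\ \Longrightarrow\ I(f,g)=0.\tag{1}$$

### Transfers

For a singular simplex $\sigma$ of $\tilde Y$, let $N_\sigma$ be the subcomplex of simplices $s$ such that $f(\overline{U_s})$ meets the image of $p\sigma$. Let $C^\infty(N;G)$ denote possibly infinite simplicial chains.

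Let $R_{\mathcal U}$ be the complex of equivariant graded maps
$$\tau:S(\tilde Y)\to C^\infty(N;G)\quad\text{with }\tau(\sigma)\text{ supported in }N_\sigma\text{ for all }\sigma .$$
A *transfer* is an element of $\varprojlim H_0(R_{\mathcal U})$. It is thus given by chain maps $\tau_{\mathcal U}$ with this support property, compatible up to chain homotopies with the same property.

For an equivariant map $u:C(N)\to C^\infty(N;G)$ of degree zero, put
$$\operatorname{Str}u=\sum_{s\bmod\pi}(-1)^{\dim s}[u(s):s].$$
The *Lefschetz number* is $L(g,\tau)=\operatorname{Str}(\tau_{\mathcal U}\gamma_\#)$, for a fine cover $\mathcal U$.

### Proof of Theorem A

The group $Q_{\mathcal U}$ is free on the orbits of pairs $(s,\sigma)$ with $\sigma$ nondegenerate and $s\in N_\sigma$. So the pairing $(\phi,\tau)\mapsto\operatorname{Str}(\tau\phi)$ identifies $(R_{\mathcal U})_{-j}$ with $\operatorname{Hom}((Q_{\mathcal U})_j,G)$.

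Let $u$ be a boundary or refinement map, and let $w$ be an equivariant map of opposite degree in the opposite direction. Then
$$\operatorname{Str}(wu)=(-1)^{|u|}\operatorname{Str}(uw).$$
Indeed, both sides are signed sums of the products $[u(s):s'][w(s'):s]$ over orbits of pairs $(s,s')$.

It follows that the pairing is compatible with refinement, and that
$$\operatorname{Str}(\tau\,\delta\phi)=(-1)^{|\phi|}\operatorname{Str}((\delta\tau)\phi).$$
So a transfer defines a homomorphism $\chi_\tau$ on $\mathcal O(f)$, whose value on $[\gamma_\#]$ is $L(g,\tau)$. In particular, this number does not depend on the choices made.

If $G$ is divisible, then $H_0(R_{\mathcal U})=\operatorname{Hom}(H_0(Q_{\mathcal U}),G)$. Passing to the limit identifies transfers with $\operatorname{Hom}(\mathcal O(f),G)$.

In the plain rational case $N$ is finite, and the maps $(\tau_{\mathcal U})_*$ assemble to $\tau_*$. The Hopf trace formula and $g\simeq\gamma\kappa$ give
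$$L(g,\tau)=L\big((\tau_{\mathcal U})_*\gamma_*\big)=L\big(\gamma_*(\tau_{\mathcal U})_*\big)=L(g_*\tau_*).$$
The last assertion of the theorem is (1). ∎

## 3. The converse

In this section $p$ is the universal covering and (Dim) holds. In particular, $Y$ is not a point.

### Covers adapted to the depth

**Lemma 1.** *Each set $\{y:d(y)\le k\}$ is an $F_\sigma$.*

*Proof.* Let $B$ range over the closures of the members of a countable base of $Y$. The spaces $Y\setminus B$ and $p^{-1}(Y\setminus B)$ are separable ANRs, so they have the homotopy types of countable complexes. Hence there are only countably many homotopy classes $u:S^j\to p^{-1}(Y\setminus B)$, with $j=0,1$, and countably many classes $z\in H_q(Y,Y\setminus B)$.

The sets
$$\{y\in B:u\text{ is essential in }\tilde Y_y\},\qquad\{y\in B:z\ne0\text{ in }H_q(Y,Y\setminus\{y\})\}$$
are closed, because null-homotopies and bounding chains have compact support. By compactness again, every essential sphere or nonzero class at $y$ arises from some $B\ni y$.

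The set $\{d\le k\}$ is a countable union of such sets. For $k\le0$, use $j=0$. For $k\ge1$, use $j=0,1$ and $q\le k$. ∎

**Lemma 2.** *The space $X$ has arbitrarily fine finite closed covers with the following property: if $x$ lies in $k+1$ members, then $d(f(x))\ge k$.*

*Proof.* We use three facts about separable metric spaces [E, §1.5].

* A countable union of $F_\sigma$ sets of dimension $\le n$ has dimension $\le n$.
* A union of $n$ sets of dimension $\le0$ has dimension $\le n-1$.
* Disjoint closed sets can be separated by a closed set missing any given set of dimension $\le 0$.

Let $M\subset X$ be a nonempty $F_\sigma$ of dimension $n$. There are $F_\sigma$ sets $M=M_n\supset\dots\supset M_0$ with $\dim M_j\le j$ and $\dim(M_j\setminus M_{j-1})\le0$. To obtain $M_{j-1}$, choose a countable base of $M_j$ whose boundaries have dimension $\le j-1$, and take the union of those boundaries. Thus $\dim(M\setminus M_0)<n$.

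For finitely many such sets $M$, the union of the corresponding sets $M_0$ has dimension $\le0$. So every closed subset of $X$ has arbitrarily small open neighbourhoods $O$ such that $\dim(M\cap\partial O)<\dim M$ for all these $M$ at once.

Put $X_j=\{x:d(f(x))\le j\}$ for $j<m=\dim X$, and $X_m=X$. These are $F_\sigma$ sets by Lemma 1. Start with a fine finite closed cover, and enlarge its members one at a time to open sets $O_1,O_2,\dots$. By the preceding paragraph, we can arrange that for each $j\le m$ and each index set $J$,
$$X_j\cap\bigcap_{i\in J}\partial O_i\quad\text{is empty or has dimension}\le j-|J|.$$

Set $F_i=\overline{O_i}\setminus\bigcup_{l<i}O_l$. These closed sets cover $X$. Suppose $x\in F_{i_0}\cap\dots\cap F_{i_k}$, with $i_0<\dots<i_k$. Then $x\in\partial O_{i_0}\cap\dots\cap\partial O_{i_{k-1}}$. Hence $k\le m$ and $x\notin X_{k-1}$, which gives $d(f(x))\ge k$. ∎

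### Realizing a chain homotopy at one point

For a homotopy $H:\Delta^k\times[0,1]\to\tilde Y$ relative to $\partial\Delta^k$, let $T_H$ be its prism chain. Choose the sign so that $\partial T_H=H_0-H_1$. There are no side terms, because our chains are normalized.

**Lemma 3.** *Let $0\le k\le d(y)$ and $W=\tilde Y_y$. Suppose $\sigma:(\Delta^k,\partial\Delta^k)\to(\tilde Y,W)$ and $c\in S_{k+1}(\tilde Y)$ satisfy $\sigma-\partial c\in S(W)$. Then there are a homotopy $H$ relative to $\partial\Delta^k$ from $\sigma$ to a map into $W$, and a chain $e\in S_{k+2}(\tilde Y)$, such that*
$$c-T_H-\partial e\in S(W).$$

*Proof.* We first check two facts.

(i) $\sigma$ can be deformed into $W$ relative to its boundary.

(ii) The Hurewicz map $\pi_{k+1}(\tilde Y,W)\to H_{k+1}(\tilde Y,W)$ is onto, for any base point.

If $k\le1$, the pair $(\tilde Y,W)$ is $1$-connected. This gives (i) and $H_1(\tilde Y,W)=0$. For $k=1$, (ii) is part of the relative Hurewicz theorem [H, Theorem 4.37].

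If $k\ge2$, then $W$ is simply connected. By excision, $H_q(\tilde Y,W)$ is a sum of copies of $H_q(Y,Y\setminus\{y\})$, so it vanishes for $q<k$. Thus the pair is $(k-1)$-connected and $\pi_k(\tilde Y,W)\cong H_k(\tilde Y,W)$. This gives (i).

For (ii), replace the pair by a CW pair. Homotopy excision shows that $\pi_{k+1}(\tilde Y,W)\to\pi_{k+1}(\tilde Y/W)$ is onto [H, Proposition 4.28]. The Hurewicz map of a $(k-1)$-connected space is onto in degree $k+1$ when $k\ge2$ [H, §4.2]. Applying this to $\tilde Y/W$ gives (ii).

Now choose a deformation $H'$ as in (i), and put
$$z=[c-T_{H'}]\in H_{k+1}(\tilde Y,W).$$
If $k=0$, then $z=0$ and we are done.

If $k\ge1$, pinch a small $(k+1)$-disc off $\Delta^k\times[0,1]$ at an interior point of the top face. Map the prism by the constant homotopy at $H'_1$. Map the disc by a representative of an element of $\pi_{k+1}(\tilde Y,W)$. This gives a homotopy $H''$ relative to $\partial\Delta^k$, starting at $H'_1$ and ending in $W$. By (ii), we can choose the element so that $[T_{H''}]=z$.

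Let $H$ be $H'$ followed by $H''$. The chain $T_H-T_{H'}-T_{H''}$ is a boundary: it is the image of a cycle in the contractible space obtained from the prism by collapsing each segment over $\partial\Delta^k$. Hence $[c-T_H]=0$ in $H_{k+1}(\tilde Y,W)$, which supplies $e$. ∎

### The induction

**Proposition 4.** *Suppose there are a cover $\mathcal U$ and an equivariant map $\gamma:|N|\to\tilde Y$ such that $\gamma\kappa\simeq\tilde g$ equivariantly and $[\gamma_\#]=0$ in $H_0(Q_{\mathcal U})$. Then $g$ can be deformed off $f$.*

*Proof.* Let $D:C(N)\to S(\tilde Y)$ be equivariant of degree one. Call $(\gamma,D)$ *$k$-good* if

(a) $\gamma_\#-\delta D$ is avoiding, and

(b) $\gamma(s)\subset W_s$ and $D(s)=0$ whenever $\dim s<k$.

By hypothesis there is a $0$-good pair.

Given a refinement map $r$, order the new vertex orbits so that $r$ is weakly increasing. Then $(\gamma r)_\#=\gamma_\#r_\#$, and the pullback $(\gamma r,Dr_\#)$ of a $k$-good pair is $k$-good. We keep the notation $(\gamma,D)$ for pullbacks.

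We turn a $k$-good pair into a $(k+1)$-good pair on a finer cover, without changing the equivariant homotopy class of $\gamma\kappa$.

*Step 1: local solutions.* Pull back to a closed refinement $\mathcal F$ lifted from a cover given by Lemma 2. Let $s$ be a $k$-simplex of its nerve, and let $B\subset Y$. A *solution for $s$ over $B$* is a pair $(H,e)$ such that:

* $H$ is a homotopy of $\gamma|s$ relative to $\partial s$, and $e\in S_{k+2}(\tilde Y)$;
* both $H_1$ and the chain $D(s)-T_H-\partial e$ lie in $p^{-1}(Y\setminus B)$.

Let $y\in f(F_s)$. Then $d(y)\ge k$ and $W_s\subset\tilde Y_y$. Conditions (a) and (b) give
$$\gamma(\partial s)\subset W_s,\qquad\gamma_\#(s)-\partial D(s)\in S(W_s).$$
So Lemma 3 provides a solution over $\{y\}$. Since supports are compact, it is also a solution over a neighbourhood of $y$.

The sets $f(F_s)$ are compact, and there are finitely many orbits of simplices. Hence there is $\varepsilon>0$ such that each $k$-simplex $s$ has a solution over every $2\varepsilon$-ball centred in $f(F_s)$.

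*Step 2: refinement.* Thicken $\mathcal F$ slightly to an open cover $\mathcal U'$ with the same nerve and the same refinement map to $\mathcal U$. By compactness, we can make each $\overline{U'_s}$ lie in any prescribed neighbourhood of $F_s$.

Conditions (a) and (b) ask that finitely many compact subsets of $Y$ miss the corresponding sets $f(F_s)$. So they persist under a small thickening. We also arrange that $f(\overline{U'_s})$ lies in the $\varepsilon$-neighbourhood of $f(F_s)$.

Now pull back along a further refinement $r:N''\to N'$ such that
$$\dim N''\le\dim X,\qquad\operatorname{diam}f(\overline{U''_v})<\varepsilon\ \text{ for all }v.$$
Each $k$-simplex $t$ of $N''$ then has a solution $(H^t,e^t)$ over $f(\overline{U''_t})$. If $r(t)$ has dimension $k$, use Step 1. Otherwise $\gamma(t)\subset W_t$ and $D(t)=0$, so use the constant homotopy and $e^t=0$. Make these choices on orbit representatives and translate them.

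*Step 3: deformation.* The homotopies $H^t$ are constant on the boundaries of their simplices. They therefore glue to an equivariant homotopy on the $k$-skeleton. Extend it equivariantly over $|N''|$.

Let $\gamma'$ be the final map, and let $T$ be the prism operator, so that $\gamma_\#-\gamma'_\#=\delta T$. Then $T$ vanishes below dimension $k$, and $T(t)=T_{H^t}$ on $k$-simplices.

Let $E$ be the map of degree two with $E(t)=e^t$ on $k$-simplices and zero elsewhere. Put
$$D_1=D-T-\delta E.$$
Then $\gamma'_\#-\delta D_1=\gamma_\#-\delta D$ is avoiding. Moreover, $D_1$ vanishes below dimension $k$, and on a $k$-simplex
$$D_1(t)=D(t)-T_{H^t}-\partial e^t\in S(W_t).$$

Define $D'$ to be zero on $k$-simplices and equal to $D_1$ elsewhere. Then $D_1-D'$ is avoiding, and hence so is $\gamma'_\#-\delta D'$. Also $\gamma'(t)\subset W_t$ whenever $\dim t\le k$. Thus $(\gamma',D')$ is $(k+1)$-good.

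*Conclusion.* After the step $k=\dim X$, we have $\gamma(s)\subset W_s$ for every simplex. For $x\in\tilde X$, the point $\kappa(x)$ lies in a simplex $s$ with $x\in U_s$. Therefore $p\gamma\kappa(x)\ne f(x)$. The map $\gamma\kappa$ descends to a map $X\to Y$ that is homotopic to $g$ and has no coincidence with $f$. ∎

**Proof of Theorem B.** Statement 1 implies statement 2 by (1). Statements 2 and 3 are equivalent by Theorem A, since homomorphisms to $\mathbb Q/\mathbb Z$ separate the elements of any abelian group. If the index vanishes in the direct limit, it vanishes on some cover, and Proposition 4 gives statement 1. ∎

## 4. Proof of Theorem C

From now on we use the plain version.

### The identity transfer

For a finite ordered complex $N$, the inclusion $i:C(N)\to S(|N|)$ is a quasi-isomorphism on every subcomplex. Induction on the dimension of singular simplices gives a chain retraction $\lambda:S(|N|)\to C(N)$ and a chain homotopy $i\lambda\simeq1$, both preserving every subcomplex.

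For $f=\mathrm{id}_Y$, put $\tau^0_{\mathcal U}=\lambda\kappa_\#$. This has the required supports, because $\kappa\sigma$ lies in $|N_\sigma|$. For a refinement $r$, we have
$$\lambda\kappa_\#\simeq\lambda r_\#\kappa'_\#\simeq\lambda r_\#i'\lambda'\kappa'_\#\simeq r_\#\lambda'\kappa'_\#,$$
and each homotopy respects supports. So $\tau^0$ is an integral transfer inducing the identity of $H_*(Y)$. Let $\chi_0:\mathcal O(\mathrm{id})\to\mathbb Z$ be its homomorphism.

### A sheaf description

The complex $Q_{\mathcal U}$ is the total Čech complex of the complex of presheaves
$$U\mapsto S\big(Y,Y\setminus f(\overline U)\big).$$
The associated complex of sheaves is $f^*\omega$, where $\omega$ is the quotient of the constant complex $S(Y)$ on $Y$ with stalks $S(Y,Y\setminus\{y\})$.

Open subsets of the ENR $Y$ are retracts of open subsets of one Euclidean space. So the homology presheaves vanish outside a fixed finite range, and the complex can be truncated to a bounded one. On a paracompact space, Čech cohomology of a presheaf equals the cohomology of its associated sheaf [Go, II.5.10]. Therefore
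$$\mathcal O(f)=\mathbb H^0(X;f^*\omega).$$

A class $a\in H_q(Y)$ gives a class $\iota(a)\in\mathbb H^{-q}(Y;\omega)$. For $\alpha\in\check H^q(X)$, the product $f^*\iota(a)\smile\alpha$ is represented, up to sign, by $s\mapsto\alpha(s)a$. Taking its trace against a transfer gives
$$\langle\alpha,\tau_*a\rangle=\epsilon_q\,\chi_\tau\big(f^*\iota(a)\smile\alpha\big),\tag{2}$$
where the sign $\epsilon_q$ depends only on $q$.

### Part (a)

The only nonzero homology sheaf of $\omega$ is in degree $n$. It is $\mathbb Z$ on $Y\setminus\partial Y$, extended by zero. Hence
$$\mathbb H^j(X;f^*\omega)\cong\check H^{n+j}(X,f^{-1}\partial Y;\mathbb Z),$$
compatibly with $f^*$ and, up to signs depending only on degrees, with products. Formula (2) becomes
$$\langle\alpha,\tau_*a\rangle=\chi_\tau\big(f^*\theta(a)\smile\alpha\big).$$
Here $\theta:H_q(Y)\to H^{n-q}(Y,\partial Y)$ does not depend on $X$ or $f$.

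To identify $\theta$, take $f=\mathrm{id}$ and $\tau=\tau^0$. We have $\chi_0=c\langle\,\cdot\,,[Y]\rangle$ for some integer $c$. Thus
$$\langle\alpha,a\rangle=c\,\langle\alpha,\theta(a)\frown[Y]\rangle .$$
The case $q=0$ shows that $c=\pm1$. After changing the sign of our identification if necessary, $c=1$ and $\theta=PD^{-1}$ over $\mathbb Q$.

For general $f$ and $\chi_\tau=\langle\,\cdot\,,z\rangle$, we obtain $\tau_*a=f^*PD^{-1}(a)\frown z$. Theorem A finishes the proof.

### Part (b)

We first show that $\chi_0$ is an isomorphism. The limit defining $\mathcal O(\mathrm{id})$ may be computed with closed covers $\mathcal F$ whose interiors cover $Y$, since these interleave with open covers.

Let $s$ range over all nonempty sets of indices; those with $F_s=\emptyset$ contribute zero to $Q_{\mathcal F}$. By the small simplices theorem, replacing $S(Y\setminus F_s)$ by $\sum_{v\in s}S(Y\setminus F_v)$ does not change the homology of $Q_{\mathcal F}$.

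After this replacement, a pair $(s,\sigma)$ survives exactly when $\sigma$ meets each $F_v$ with $v\in s$. For fixed $\sigma$, these pairs span the cochain complex of a nonempty simplex. So $S(Y)\to Q_{\mathcal F}$ is a quasi-isomorphism, and $\iota:H_0(Y)\to\mathcal O(\mathrm{id})$ is an isomorphism. By (2), so is $\chi_0$.

For a surjection of compacta with integrally acyclic fibres, the Vietoris–Begle theorem gives $H^*(Y;\mathcal A)\cong H^*(X;f^*\mathcal A)$ for every sheaf $\mathcal A$ [B, §II.11]. Hence $f^*:\mathcal O(\mathrm{id})\to\mathcal O(f)$ is an isomorphism.

Let $\tau$ be the rational transfer corresponding to the isomorphism $\chi_0(f^*)^{-1}:\mathcal O(f)\to\mathbb Z$. By (2), $\langle f^*\alpha,\tau_*a\rangle=\langle\alpha,a\rangle$ for all $\alpha\in H^q(Y)$. So $\tau_*=f_*^{-1}$, and Theorem A applies. ∎

## 5. Proof of Theorem D

Only the chain homotopy class of $g_\bullet$ matters, so take $g_\bullet=\lambda g_\#i$, with $\lambda$ and $i$ as in §4. For a simplex $s$ of $P$, let $K_s$ be the subcomplex of simplices of $K$ that do not contain $f(s)$.

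The graded maps $\phi:C(P)\to C(K)$ with $\phi(s)\in C(K_s)$ form a subcomplex. Its annihilator under the trace pairing consists exactly of the maps $\tau$ with $\tau(\sigma)$ supported in $f^{-1}(\sigma)$. By the duality used for Theorem A, the vanishing of all the stated traces is equivalent to the following:
$$g_\bullet\text{ is chain homotopic to a map }\phi\text{ with }\phi(s)\in C(K_s)\text{ for all }s.\tag{3}$$

Suppose $g$ has no coincidence with $f$. In the barycentric coordinates of $K$, define
$$g'_v(x)=\frac{\max(g_v(x)-f_v(x),0)}{\sum_w\max(g_w(x)-f_w(x),0)}.$$
The denominator is positive. The point $g'(x)$ lies in the carrier of $g(x)$, so $g'\simeq g$.

For $x\in s$, some vertex $v$ satisfies $f_v(x)>g_v(x)$. Then $v\in f(s)$ and $g'_v(x)=0$. Hence $g'(s)\subset|K_s|$, and $\phi=\lambda g'_\#i$ verifies (3).

Conversely, assume (3), (Dim), and that $K$ is simply connected. Fix $0<\eta<1/(\dim P+1)$ and cover $|P|$ by the sets $U_v=\{x:x_v>\eta\}$. The nerve is $P$, and $\kappa\simeq\mathrm{id}$.

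The set $f(\overline{U_s})$ lies in the open star of $f(s)$, so $|K_s|\subset W_s$. Taking $\gamma=g$, we get $\gamma_\#\simeq ig_\bullet\simeq i\phi$, and $i\phi$ is avoiding. Proposition 4 applies. ∎

Condition (3) is a finite system of linear equations over $\mathbb Z$ in the entries of the chain homotopy. So, under the hypotheses of the converse, integer linear algebra decides whether $g$ can be deformed off $f$.

## 6. Applications

**Lemma 5.** *Let $Y=|K|$ have no local cut point and no maximal simplex of dimension less than $3$. If all fibres of $f$ have dimension at most $0$, then (Dim) holds.*

*Proof.* A point $y$ interior to a $j$-simplex $\sigma$ has a cone neighbourhood with base $S^{j-1}*\operatorname{lk}\sigma$. This base is connected, so $d(y)\ge1$.

If $j\ge2$, the base is $(j-2)$-connected and simply connected. For $j=2$ this uses $\operatorname{lk}\sigma\neq\emptyset$. Van Kampen's theorem and excision give $d(y)\ge j$.

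Thus $\{d\le k\}$ lies in the $k$-skeleton. Finally, a map of compacta with fibres of dimension at most $0$ cannot lower dimension, by Hurewicz's theorem [E, §1.12]. ∎

**Proof of Corollary E.** Part 1 follows from Theorems B and C(b).

In part 2 we have $d\equiv n$, so (Dim) holds. Homomorphisms to $\mathbb Q$ separate the elements of a torsion-free group. Apply Theorems B and C(a).

For part 3, subdivide so that $K=X/\Gamma$ is a simplicial complex whose simplices are the orbits of simplices, and $f$ is injective on each simplex. The links of points in $K$ are quotients of connected links, so Lemma 5 gives (Dim).

Orient the simplices of $X$ by pulling back orientations from $K$. A map $\tau$ as in Theorem D has the form
$$\tau(\sigma)=\sum_{f(s)=\sigma}w(s)\,s,\qquad w(s)\in\mathbb Q/\mathbb Z .$$
The chain map condition says that, whenever $f(s)$ is a codimension-one face of $\rho$,
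$$w(s)=\sum_{s'\supset s,\ f(s')=\rho}w(s').\tag{4}$$
So $w$ is determined by its values on $n$-simplices.

Let $s',s''$ be the two $n$-simplices containing an $(n-1)$-simplex $s$. They lie in different orbits, since an element taking $s'$ to $s''$ would fix $s$ pointwise. Hence (4) gives $w(s')=w(s)=w(s'')$. Since $X$ is a connected manifold, $w$ has a constant value $c$ on $n$-simplices.

The maps $\tau$ are therefore exactly the multiples $c\,t$ of the classical transfer $t(f_\#s)=\sum_{a\in\Gamma}as$. Their traces are $c\,L(g_*t_*)$. These vanish for every $c\in\mathbb Q/\mathbb Z$ if and only if the integer $L(g_*t_*)$ is zero. Apply Theorem D. ∎

**Example.** Let $f:T^n\to T^n/\{\pm1\}$ be the orbit map, with $n\ge3$. The quotient has $2^n$ singular points. It is simply connected by Armstrong's theorem [A], because $\mathbb Z^n\rtimes\{\pm1\}$ is generated by elements with fixed points in $\mathbb R^n$.

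Let $A$ be an integer matrix. Since $t_*f_*=1+(-1)_*$, the map $f\circ A$ can be deformed off $f$ if and only if
$$\det(1-A)+\det(1+A)=0 .$$
For $A=\operatorname{diag}(2,-3,-5)$, the two terms are $-24$ and $24$. So all coincidences can be removed, although neither $A$ nor $-A$ is homotopic to a fixed-point-free map of $T^3$.

## 7. Sharpness

For each $k\neq0$ we give an example with zero index in which $g$ cannot be deformed off $f$. In each, only the $k$-th inequality of (Dim) fails, and it fails by one. All targets are simply connected.

Two of the examples use the following observation. If $X=S^m$ and $f$ is constant at $y$, then $Q_{\mathcal U}=\operatorname{Hom}(C(N),S(Y,Y\setminus\{y\}))$. Covers whose nerves triangulate $S^m$ are cofinal. So, for $Y$ not a point, the index vanishes whenever $g_*[S^m]$ vanishes in $H_m(Y,Y\setminus\{y\})$.

**The case $k\ge2$.** Take $Y=S^k$, so that $d\equiv k$. Let $X=S^{k+1}$, let $f$ be constant, and let $g$ be essential. The index vanishes, but every map homotopic to $g$ is onto. For the Hopf map this example is classical; see [S2].

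**The case $k=1$.** Let $B$ be a finite $2$-complex with fundamental group the simple group $A_5$. Obtain $Y$ by attaching a $2$-cell along a nontrivial element, and let $y$ be the centre of that cell. Then $Y$ is simply connected, $Y\setminus\{y\}\simeq B$, and $d(y)=1$.

Since $H_2(A_5)=\mathbb Z/2$, some class $z\in H_2(B)$ is not spherical. Let $g:S^2\to Y$ represent its image, and let $f$ be constant at $y$. The index vanishes. But $H_2(B)\to H_2(Y)$ is injective, so deforming $g$ off $y$ would make $z$ spherical.

**The case $k=-1$.** Let $X=Y=S^3\vee S^3$ and $f=\mathrm{id}$. The depth is $-1$ at the wedge point $*$ and $3$ elsewhere. Let $g$ be a wedge of maps of degrees $2$ and $-1$. By Theorem C(b), the index is $L(g_*)=0$.

Suppose $g'\simeq g$ has no fixed point. Let $\Sigma$ be the sphere containing $g'(*)$, and let $r:Y\to\Sigma$ collapse the other sphere. Then $rg'|\Sigma$ has no fixed point. Its Lefschetz number is $-1$ or $2$, a contradiction.

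**Torsion coefficients are needed.** For $n,m\ge2$, let $X=S^{n-1}\cup_m e^n$ and $Y=S^n$. Let $g$ collapse $S^{n-1}$, and let $f$ be constant. Then (Dim) holds, and $g$ is essential, so it cannot be deformed off $f$. But $\mathcal O(f)=\mathbb Z/m$, so every rational Lefschetz number is zero.
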